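\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{D_\tau}
\newcommand{\OL}[1]{\overline{#1}_\tau}
\newcommand{\UL}[1]{\underline{#1}_\tau}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dxt}{\,\mathrm dx\,\mathrm dt}
\DeclareMathOperator{\di}{div}
\allowdisplaybreaks

\title{A short existence proof for damage in thermoviscoelastic materials with damage-dependent thermal expansion}
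\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heinemann and Rocca on global weak solutions for a thermoviscoelastic damage model whose thermal expansion coefficient depends on the damage. The proof uses one decoupled time discretization and one limit passage, without truncating the coefficients, and it needs weaker growth conditions. We also settle a borderline case. In one space dimension the theorem holds if the exponent of the $p$-Laplacian is at least $6/5$, and it is false for $1<p<6/5$.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35D30, 74A45, 74F05.

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d\in\{1,2,3\}$, be a bounded domain and let $T>0$. This paper concerns the system
\begin{subequations}\label{eqn:pde}
\begin{align}
&w_t-\di(K(w)\nabla w)+\Theta(w)\big(\chi_t+\rho(\chi)\di(u_t)+\rho'(\chi)\di(u)\chi_t\big)=g,\label{eqn:pde1}\\
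&u_{tt}-\di\big(b(\chi)\CC\e(u)+a(\chi)\DD\e(u_t)-\rho(\chi)\Theta(w)\1\big)=\ell,\label{eqn:pde2}\\
&\chi_t+\xi+\varphi-\Delta_p\chi+\gamma(\chi)+\tfrac12b'(\chi)\CC\e(u):\e(u)-\Theta(w)\big(1+\rho'(\chi)\di(u)\big)=0\label{eqn:pde3}
\end{align}
\end{subequations}
in $\Omega_T:=\Omega\times(0,T)$, where $\xi\in\partial I_{[0,\infty)}(\chi)$ and $\varphi\in\partial I_{(-\infty,0]}(\chi_t)$, together with
\begin{align*}
&(w,u,u_t,\chi)(0)=(w^0,u^0,v^0,\chi^0)&&\text{in }\Omega,\\
&K(w)\nabla w\cdot\nu=0,\quad u=0,\quad\nabla\chi\cdot\nu=0&&\text{on }\partial\Omega\times(0,T).
\end{align*}
Here $w$ is the enthalpy, $\theta=\Theta(w)$ the absolute temperature, $u$ the displacement and $\e(u)$ its symmetric gradient. The damage variable $\chi$ ranges from $1$ (sound material) to $0$ (maximal damage) and can only decrease. The model belongs to Fr\'emond's theory \cite{Fre02}, with the heat produced by dissipation neglected. Its derivation can be found in \cite{HR,RR12}.

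Rocca and Rossi \cite{RR12} studied such systems for a constant expansion coefficient $\rho$ and identified the cubic term $\rho'(\chi)\theta\di(u)\chi_t$ as the obstacle to a variable one. Heinemann and Rocca \cite{HR} overcame this obstacle and proved global existence of weak solutions. The related works \cite{RR14,HKRR} include dissipative heating but keep $\rho$ constant, and \cite{LRR} is isothermal. We know of no other proof of the theorem in \cite{HR}.

The proof in \cite{HR} has two levels, a truncation of $K$ and $\Theta$ and a time discretization. The coupled discrete problem is solved by pseudomonotone operator theory and a $W^{2,s}$-bootstrap. Five a priori estimates serve the first limit and six the second, among them an estimate of Boccardo--Gallou\"et type and a splitting into level sets. The $H^2$-estimate for $u$ is imported from \cite{RR12}, and two lemmas on variational inequalities are imported from \cite{HK}.

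The proof below has one level and four estimates, and it quotes only standard functional analysis and linear elliptic theory. It rests on three observations.
\begin{itemize}
\item \emph{The equations can be solved one after another.} We treat the heat exchange explicitly and never remove more enthalpy than is present. Since $\Theta(w)^2\le\Lambda w$, this violates the energy balance only by a term which a small extra viscosity absorbs. A time step then consists of two convex minimizations and one linear equation.
\item \emph{It suffices to test \eqref{eqn:pde1} with $1$ and with $w$.} The $H^2$-estimate for $u$ is linear in $X=1+\|\nabla w\|_{L^2(\Omega_T)}$, so $X$ need not be bounded in advance. With $Y=1+\|w\|_{L^{2q+2}(L^{6q+6})}$, where $K(w)\ge cw^{2q}$, the test function $w$ gives $X^2+Y^{2q+2}\le CXY^{3/2}$. This closes because $q>1/2$.
\item \emph{The constraint $\chi\ge0$ can be resolved before the limit.} Comparison with $(\chi+\delta\zeta)^+$ gives the one-sided variational inequality on the discrete level, for all $\zeta\le0$ and with a multiplier bounded in $L^2$. Thus test functions need not be approximated, and one explicit choice of $\zeta$ gives strong convergence of $\nabla\chi$.
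\end{itemize}

Several ingredients are known. The weak formulation of \eqref{eqn:pde3} is due to Heinemann and Kraus \cite{HK}. The enthalpy formulation and the energy estimate follow \cite{Rou10,RR12,HR}, and the test functions $-\di(\CC\e(u_t))$ and $w$ are used in \cite{RR12,HR}. Decoupled schemes in thermomechanics appear in \cite{RT,BFK}, and stabilizing explicit terms by added viscosity is common for phase field equations \cite{SY}. Our bound on the multiplier is of Lewy--Stampacchia type; see \cite{AK} for obstacle-type estimates in unidirectional flows and \cite{LRR} for a discrete maximum principle giving $\chi\ge0$. Shifting a competitor by a uniform distance is a device from rate-independent damage \cite{MR}, and a variant of it underlies \cite[Lemma 5.2]{HK}.

Section \ref{section:assumptions} collects the assumptions and tools, and Section \ref{section:notion} states the result. Section \ref{section:existence} contains the whole proof for $p\ge2$, which covers every case with $d\in\{2,3\}$. The statement in \cite{HR} also admits $d=1$ and $1<p<2$, although the estimates there involve the exponent $2p/(p-2)$ and so presuppose $p\ge2$. Section \ref{section:oneD} is devoted to this remaining range.

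\section{Notation and assumptions}\label{section:assumptions}

\textbf{Assumptions}
\begin{enumerate}
\item[(A1)] $\Omega\subseteq\R^d$, $d\in\{1,2,3\}$, is a bounded domain of class $C^2$.
\item[(A2)] $\Theta:\R\to\R$ is Lipschitz, vanishes on $(-\infty,0]$, and $0\le\Theta(w)\le c_0(w^{1/2}+1)$ for $w\ge0$.
\item[(A3)] $K:\R\to\R$ is continuous and $c_1(w^{2q}+1)\le K(w)\le c_2(w^{2q_0}+1)$ for $w\ge0$, where $c_1,c_2>0$ and $\frac12<q\le q_0<q+\frac12$.
\item[(A4)] $\gamma=\widehat\gamma\,'$ with $\widehat\gamma\in C^1([0,1])$.
\item[(A5)] $a\in C^1([0,1])$, $b\in C^2([0,1])$ and $a,b\ge\eta>0$.
\item[(A6)] $\CC$ is a symmetric linear map on $\R^{d\times d}_{\rm sym}$ with $\CC e:e\ge c_3|e|^2$, $c_3>0$, and $\DD=\mu\CC$ with $\mu>0$.
\item[(A7)] $\rho\in C^1([0,1])$.
\item[(A8)] $p>d$.
\end{enumerate}

\begin{remark}
In \cite{HR}, $\Theta$ is in addition nondecreasing with $\Theta(w)\le c_0(w^{1/\sigma}+1)$, where $\sigma\ge3$ and $2q-1\ge1/\sigma$. The hypotheses of \cite{HR} therefore imply ours.
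\end{remark}

Using the Lipschitz bound for $w\le1$ and the growth bound for $w\ge1$, we find $\Lambda>0$ with
\begin{equation}\label{eqn:Lambda}
\Theta(w)^2\le\Lambda w\qquad\text{for all }w\ge0.
\end{equation}
The values of $K$ on $(-\infty,0)$ play no role, so we take $K$ to be even. We put $\widehat K(w):=\int_0^wK$ and
\[
Q(u):=\CC\e(u):\e(u),\qquad Au:=-\di(\CC\e(u)),\qquad\Phi(\chi):=\frac1p\int_\Omega|\nabla\chi|^p\dx.
\]
The norm of $L^m(\Omega)$ is $\|\cdot\|_m$, and $\|\cdot\|:=\|\cdot\|_2$. We abbreviate $L^m(0,T;L^n(\Omega))$ to $L^m(L^n)$, and similarly for other spaces. The cones of nonnegative and nonpositive functions in $W^{1,p}(\Omega)$ are $W^{1,p}_\pm$. The space $V:=H^2(\Omega;\R^d)\cap H^1_0(\Omega;\R^d)$ is the one denoted by $H^2_0$ in \cite{HR}. Finally,
\[
r:=\frac{2q+2}{2q_0+1},\qquad s:=\frac{6q+6}{6q-2q_0+5},\qquad W^{2,s}_\nu:=\{\zeta\in W^{2,s}(\Omega)\,|\,\nabla\zeta\cdot\nu=0\text{ on }\partial\Omega\}.
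\]
By (A3) we have $1<r<\frac32$ and $\frac65<s<\frac32$, and the conjugate exponent of $s$ is $s'=\frac{6q+6}{2q_0+1}$. Hence $W^{2,s}_\nu$ embeds into $H^1$. It is dense there, as it contains the Neumann eigenfunctions of the Laplacian. Thus $L^{6/5}\hookrightarrow(H^1)^*\hookrightarrow(W^{2,s}_\nu)^*$.

Besides the inequalities of Sobolev, Poincar\'e, Korn and Gronwall, we use the following facts.
\begin{enumerate}
\item[(F1)] $A:V\to L^2(\Omega;\R^d)$ is an isomorphism. This is the Lax--Milgram lemma combined with $H^2$-regularity for a strongly elliptic system with constant coefficients \cite[Theorem 4.18]{McL}.
\item[(F2)] Let $B_0\hookrightarrow B\hookrightarrow B_1$ be Banach spaces, the first embedding being compact, and let $m>1$. A bounded subset of $L^\infty(B_0)\cap W^{1,m}(B_1)$ is relatively compact in $C([0,T];B)$ \cite[Corollary 4]{Simon}.
\item[(F3)] Let $p\ge2$ and $\|\nabla\chi\|_p\le M$. Then $\phi\mapsto\phi\nabla\chi$ is compact from $H^1$ to $L^2$, and for each $\delta>0$
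\begin{equation}\label{eqn:mult}
\|\phi\nabla\chi\|\le\delta\|\phi\|_{H^1}+C_{\delta,M}\|\phi\|\qquad\text{for all }\phi\in H^1.
\end{equation}
Indeed, $\|\phi\nabla\chi\|\le M\|\phi\|_{2p/(p-2)}$, and $H^1$ embeds compactly into $L^{2p/(p-2)}$ since $p>d$ (read $L^\infty$ if $p=2$). So Ehrling's lemma applies.
\end{enumerate}

\section{Notion of weak solutions and main result}\label{section:notion}

Let $g\in L^2(\Omega_T)$ and $\ell\in L^2(\Omega_T;\R^d)$. Given $(u,w,\chi)$, we write
\begin{equation}\label{eqn:abbr}
\begin{aligned}
\theta&:=\Theta(w),&f&:=\gamma(\chi)+\tfrac12b'(\chi)Q(u)-m\theta,\\
m&:=1+\rho'(\chi)\di(u),\qquad&h&:=m\chi_t+\rho(\chi)\di(u_t).
\end{aligned}
\end{equation}
In this notation the solution concept of \cite{HR} reads as follows.

\begin{definition}\label{def:weak}
A weak solution with initial data $(u^0,v^0,w^0,\chi^0)$ consists of functions
\begin{align*}
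&u\in H^1(V)\cap W^{1,\infty}(H^1_0)\cap H^2(L^2),\\
&w\in L^2(H^1)\cap L^{2q+2}(L^{6q+6})\cap L^\infty(L^2)\cap W^{1,r}\big((W^{2,s}_\nu)^*\big),\\
&\chi\in L^\infty(W^{1,p})\cap H^1(L^2),\qquad\xi\in L^1(\Omega_T)
\end{align*}
with $(u,u_t,w,\chi)(0)=(u^0,v^0,w^0,\chi^0)$ and $w\ge0$, $\chi\ge0$, $\chi_t\le0$ a.e., which satisfy:
\begin{itemize}
\item[(i)] heat equation: for a.e.\ $t$ and all $\zeta\in W^{2,s}_\nu$,
\begin{equation}\label{eqn:weak1}
\langle w_t,\zeta\rangle+\int_\Omega\big(-\widehat K(w)\Delta\zeta+\theta h\zeta\big)\dx=\int_\Omega g\zeta\dx;
\end{equation}
\item[(ii)] balance of forces: \eqref{eqn:pde2} holds a.e.\ in $\Omega_T$;
\item[(iii)] one-sided variational inequality: for a.e.\ $t$,
\begin{align}
\int_\Omega\big(|\nabla\chi|^{p-2}\nabla\chi\cdot\nabla\zeta+(\chi_t+f+\xi)\zeta\big)\dx&\ge0&&\text{for all }\zeta\in W^{1,p}_-,\label{eqn:weak3}\\
\int_\Omega\xi(\zeta-\chi)\dx&\le0&&\text{for all }\zeta\in W^{1,p}_+;\label{eqn:weak4}
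\end{align}
\item[(iv)] partial energy inequality: for a.e.\ $t_2\in(0,T)$, for $t_1=0$ and for a.e.\ $t_1\in(0,t_2)$,
\begin{equation}\label{eqn:weak5}
\Phi(\chi(t_2))-\Phi(\chi(t_1))+\int_{t_1}^{t_2}\!\!\int_\Omega(\chi_t+f)\chi_t\dxt\le0.
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{theorem:existence}
Assume (A1)--(A8), and $p\ge6/5$ if $d=1$. Let $u^0\in V$, $v^0\in H^1_0(\Omega;\R^d)$, $w^0\in L^2(\Omega)$ and $\chi^0\in W^{1,p}(\Omega)$, with $w^0\ge0$, $0\le\chi^0\le1$ and $g\ge0$. Then a weak solution in the sense of Definition \ref{def:weak} exists, with $\xi\in L^2(\Omega_T)$.
\end{theorem}

\begin{remark}
The condition $p\ge6/5$ for $d=1$ is not stated in \cite{HR}. It cannot be omitted, since the conclusion is false without it (Proposition \ref{prop:counter}).
\end{remark}

\section{Existence of weak solutions}\label{section:existence}

In this section $p\ge2$. This condition enters only through (F3).

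\subsection{Time-discrete system}

Let $\tau=T/N$ and $\D y^k:=(y^k-y^{k-1})/\tau$, and let $g^k$, $\ell^k$ be the means of $g$, $\ell$ over $((k-1)\tau,k\tau)$. Fix
\[
\lambda:=3\Lambda+9\Lambda c_3^{-1}\|\rho\|_{C^1}^2+\|b''\|_{C^0}.
\]
Starting from the initial data and $R^0:=0$, we carry out the following steps for $k=1,\dots,N$.

\medskip\noindent\emph{Step 1 (conduction).} Find $w^k\ge0$ with $w^k,\widehat K(w^k)\in H^1$ and
\begin{equation}\label{eqn:d1}
\int_\Omega\big(\D w^k\zeta+\nabla\widehat K(w^k)\cdot\nabla\zeta\big)\dx=\int_\Omega(g^k-R^{k-1})\zeta\dx\qquad\text{for all }\zeta\in H^1.
\end{equation}
\emph{Step 2 (damage).} With the known functions
\begin{align*}
\theta^k&:=\Theta(w^k),&f^k&:=\gamma(\chi^{k-1})+\tfrac12b'(\chi^{k-1})Q(u^{k-1})-m^k\theta^k,\\
m^k&:=1+\rho'(\chi^{k-1})\di(u^{k-1}),&\omega^k&:=1+\lambda\tau Q(u^{k-1}),
\end{align*}
let $\chi^k$ minimize
\begin{equation}\label{eqn:d2}
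\Phi(z)+\int_\Omega\Big(\frac{\omega^k}{2\tau}(z-\chi^{k-1})^2+f^kz\Big)\dx\qquad\text{among }z\in W^{1,p}\text{ with }0\le z\le\chi^{k-1}.
\end{equation}
\emph{Step 3 (motion).} Find $v^k\in V$ such that, with $u^k:=u^{k-1}+\tau v^k$,
\begin{equation}\label{eqn:d3}
\D v^k-\di\big(b(\chi^k)\CC\e(u^k)+\mu a(\chi^k)\CC\e(v^k)-\rho(\chi^k)\theta^k\1\big)=\ell^k\qquad\text{a.e.\ in }\Omega.
\end{equation}
\emph{Step 4 (heat exchange).} Set
\[
h^k:=m^k\D\chi^k+\rho(\chi^k)\di(v^k),\qquad R^k:=\min\{\theta^kh^k,\,w^k/\tau\}.
\]
By \eqref{eqn:Lambda} and Young's inequality, $\theta^kh^k\le w^k/\tau+\Lambda\tau|h^k|^2$. Hence
\begin{equation}\label{eqn:R}
w^k-\tau R^k\ge0,\qquad|R^k|\le\theta^k|h^k|,\qquad0\le\theta^kh^k-R^k\le\Lambda\tau|h^k|^2.
\end{equation}

\begin{lemma}\label{lemma:discr}
The scheme is solvable for every $\tau$. With $G^k:=\omega^k\D\chi^k+f^k$ and $\xi^k:=-\1_{\{\chi^k=0\}}(f^k)^+$ we have
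\begin{align}
\D\Phi(\chi^k)+\int_\Omega G^k\D\chi^k\dx&\le0,\label{eqn:dEI}\\
\int_\Omega\big(|\nabla\chi^k|^{p-2}\nabla\chi^k\cdot\nabla\zeta+(G^k+\xi^k)\zeta\big)\dx&\ge0\qquad\text{for all }\zeta\in W^{1,p}_-.\label{eqn:dVI}
\end{align}
\end{lemma}

\begin{proof}
By induction we may assume that $u^{k-1}\in V$, $v^{k-1}\in H^1_0$, $\chi^{k-1}\in W^{1,p}$ with values in $[0,1]$, and that $P:=w^{k-1}-\tau R^{k-1}+\tau g^k$ is nonnegative and lies in $L^2$.

\emph{Step 1.} The function $\beta:=\widehat K^{-1}$ is $C^1$, Lipschitz, odd, increasing and unbounded. So $\widehat\beta(z):=\int_0^z\beta$ is convex, superlinear and at most quadratic. The functional
\[
z\mapsto\int_\Omega\Big(\frac\tau2|\nabla z|^2+\widehat\beta(z)-Pz\Big)\dx
\]
is convex and continuous on $H^1$. It is coercive because $\|z\|\le C(\|\nabla z\|+\|z\|_1)$. A minimizer $z$ satisfies $\int_\Omega(\tau\nabla z\cdot\nabla\zeta+\beta(z)\zeta)\dx=\int_\Omega P\zeta\dx$, and $\zeta=\min\{z,0\}$ shows $z\ge0$. Take $w^k:=\beta(z)$.

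\emph{Step 2.} Since $\omega^k,f^k\in L^3$, the convex problem \eqref{eqn:d2} has a minimizer by the direct method. Its optimality condition is
\begin{equation}\label{eqn:opt}
\Phi(\chi^k)\le\Phi(z)+\int_\Omega G^k(z-\chi^k)\dx\qquad\text{for all admissible }z.
\end{equation}
The choice $z=\chi^{k-1}$ gives \eqref{eqn:dEI}. For $\zeta\in W^{1,p}_-$ and $\delta>0$, the function $z=(\chi^k+\delta\zeta)^+$ is admissible and $\Phi(z)\le\Phi(\chi^k+\delta\zeta)$. Moreover, $(z-\chi^k)/\delta=\max\{\zeta,-\chi^k/\delta\}$ converges boundedly to $\1_{\{\chi^k>0\}}\zeta$ as $\delta\downarrow0$. Dividing \eqref{eqn:opt} by $\delta$, we obtain in the limit
\[
0\le\int_\Omega\big(|\nabla\chi^k|^{p-2}\nabla\chi^k\cdot\nabla\zeta+\1_{\{\chi^k>0\}}G^k\zeta\big)\dx.
\]
As $G^k\le f^k$, we have $G^k+\xi^k\le\1_{\{\chi^k>0\}}G^k$. Since $\zeta\le0$, \eqref{eqn:dVI} follows.

\emph{Step 3.} Put $\alpha:=\mu a(\chi^k)+\tau b(\chi^k)\ge\mu\eta$. By (F3), equation \eqref{eqn:d3} prescribes a value in $L^2$ for the operator
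\[
v\mapsto v/\tau-\di(\alpha\CC\e(v))=\alpha Av+\big(v/\tau-\CC\e(v)\nabla\alpha\big).
\]
By (F1) and (F3), this is an isomorphism $V\to L^2$ plus a compact operator. Testing with $v$ shows that it is injective, so it is onto by the Fredholm alternative.

\emph{Step 4.} We have $R^k\in L^2$ since $\theta^k,h^k\in L^6$, and \eqref{eqn:R} completes the induction.
\end{proof}

For a sequence $(y^k)$ we set $\OL y(t):=y^k$ and $\UL y(t):=y^{k-1}$ on $((k-1)\tau,k\tau]$, and we denote the piecewise affine interpolant by $y_\tau$. In particular $\partial_tu_\tau=\OL v$.

\subsection{A priori estimates}

From now on, $c$ and $C$ are positive constants independent of $\tau$ and $k$.

\begin{lemma}\label{lemma:apriori}
Let $X:=1+\|\nabla\OL w\|_{L^2(\Omega_T)}$ and $Y:=1+\|\OL w\|_{L^{2q+2}(L^{6q+6})}$. The following estimates hold for all sufficiently small $\tau$.
\begin{itemize}
\item[(i)] First a priori estimate:
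\[
\max_k\big(\|u^k\|_{H^1}+\|\chi^k\|_{W^{1,p}}+\|w^k\|_1+\|\theta^k\|\big)+\|\partial_t\chi_\tau\|_{L^2(L^2)}+\|\OL v\|_{L^2(H^1)}\le C.
\]
\item[(ii)] Second a priori estimate:
\[
\max_k\big(\|u^k\|_{H^2}+\|v^k\|_{H^1}\big)+\|\OL v\|_{L^2(H^2)}+\|\partial_tv_\tau\|_{L^2(L^2)}\le CX.
\]
\item[(iii)] Third a priori estimate:
\[
\max_k\|w^k\|+X+Y+\|\OL R\|_{L^{3/2}(L^{6/5})}\le C.
\]
\item[(iv)] Fourth a priori estimate:
\[
\|\widehat K(\OL w)\|_{L^r(L^{s'})}+\|\partial_tw_\tau\|_{L^r((W^{2,s}_\nu)^*)}\le C.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of the first a priori estimate]
Consider the energy
\[
E^k:=\Phi(\chi^k)+\int_\Omega\Big(\tfrac12|v^k|^2+\tfrac12b(\chi^k)Q(u^k)+(w^k-\tau R^k)\Big)\dx,
\]
all of whose terms are nonnegative by \eqref{eqn:R}. Test \eqref{eqn:d1} with $1$ and \eqref{eqn:d3} with $v^k$. By convexity of $|\cdot|^2$ and $Q$,
\begin{align*}
&\D\int_\Omega(w^k-\tau R^k)\dx=\int_\Omega(g^k-R^k)\dx,\\
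&\D\int_\Omega\tfrac12\big(|v^k|^2+b(\chi^k)Q(u^k)\big)\dx+\mu\eta\int_\Omega Q(v^k)\dx\\
&\hspace{6em}\le\int_\Omega\Big(\ell^k\cdot v^k+\rho(\chi^k)\theta^k\di(v^k)+\tfrac12Q(u^{k-1})\D b(\chi^k)\Big)\dx.
\end{align*}
Adding these relations to \eqref{eqn:dEI} gives
\[
\D E^k+\int_\Omega\big(\omega^k|\D\chi^k|^2+\mu\eta Q(v^k)\big)\dx\le\int_\Omega\big(g^k+\ell^k\cdot v^k-\gamma(\chi^{k-1})\D\chi^k+e^k\big)\dx
\]
with the error
\begin{align*}
e^k&:=\theta^kh^k-R^k+\tfrac12Q(u^{k-1})\big(\D b(\chi^k)-b'(\chi^{k-1})\D\chi^k\big)\\
&\phantom{:}\le\lambda\tau Q(u^{k-1})|\D\chi^k|^2+\lambda\tau\big(|\D\chi^k|^2+Q(v^k)\big).
\end{align*}
Here we used \eqref{eqn:R}, the bound $|\di(u)|^2\le3c_3^{-1}Q(u)$, Taylor's formula and the choice of $\lambda$. The first term in the last line is $(\omega^k-1)|\D\chi^k|^2$ and cancels. The second is absorbed once $2\lambda\tau\le\min\{1,\mu\eta\}$. By the inequalities of Korn and Young,
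\[
\D E^k+c\big(\|\D\chi^k\|^2+\|v^k\|_{H^1}^2\big)\le C\big(1+\|g^k\|^2+\|\ell^k\|^2\big).
\]
Now sum over $k$. Finally, $\|w^k\|_1\le E^{k-1}+\tau\|g^k\|_1$ by \eqref{eqn:d1}, and $\|\theta^k\|^2\le\Lambda\|w^k\|_1$.
\end{proof}

\begin{proof}[Proof of the second a priori estimate]
By the product rule, \eqref{eqn:d3} becomes
\begin{equation}\label{eqn:expanded}
\D v^k+\mu a(\chi^k)Av^k=F^k,
\end{equation}
where
\begin{align*}
F^k:={}&\ell^k-b(\chi^k)Au^k-\rho(\chi^k)\nabla\theta^k\\
&+\big(b'(\chi^k)\CC\e(u^k)+\mu a'(\chi^k)\CC\e(v^k)-\rho'(\chi^k)\theta^k\1\big)\nabla\chi^k.
\end{align*}
We apply \eqref{eqn:mult} to $\theta^k$ and to the entries of $\e(u^k)$ and $\e(v^k)$. With (i), (F1) and $|\nabla\theta^k|\le C|\nabla w^k|$, this yields for every $\delta\in(0,1)$
\begin{equation}\label{eqn:F}
\|F^k\|\le\delta\|Av^k\|+C_\delta\big(1+\|v^k\|_{H^1}\big)+C\big(\|Au^k\|+\|\ell^k\|+\|\nabla w^k\|\big).
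\end{equation}
Let $y^k:=1+\int_\Omega Q(v^k)\dx+\|Au^k\|^2$. Since $\D v^k\in H^1_0$, convexity and integration by parts give $\frac12\D y^k\le\int_\Omega(\D v^k+Au^k)\cdot Av^k\dx$. We insert \eqref{eqn:expanded} and use \eqref{eqn:F} with $\delta\le\mu\eta/2$ to get
\begin{equation}\label{eqn:gronwall}
\D y^k+c\|Av^k\|^2\le C\big(y^k+\|\ell^k\|^2+\|\nabla w^k\|^2\big).
\end{equation}
For small $\tau$, the discrete Gronwall lemma gives $\max_ky^k+\tau\sum_k\|Av^k\|^2\le CX^2$. The bound on $\partial_tv_\tau$ then follows from \eqref{eqn:expanded} and \eqref{eqn:F}.
\end{proof}

\begin{proof}[Proof of the third a priori estimate]
By (A3), $(w^k)^{q+1}$ is a Lipschitz function of $\widehat K(w^k)$ and so lies in $H^1$. In particular $X$ and $Y$ are finite. Sobolev's inequality for $(w^k)^{q+1}$, the interpolation inequality $\|w\|_{2q+2}\le\delta\|w\|_{6q+6}+C_\delta\|w\|_1$ and (i) show that
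\[
\|\nabla w^k\|^2+\|w^k\|_{6q+6}^{2q+2}\le C+C\int_\Omega K(w^k)|\nabla w^k|^2\dx.
\]
Since $2q+2>3$, we have $\|\OL w\|_{L^3(L^6)}\le CY$. Testing \eqref{eqn:d1} with $\tau w^k$ and summing therefore gives
\begin{align*}
\max_k\|w^k\|^2+X^2+Y^{2q+2}&\le C+C\int_{\Omega_T}(\OL g+|\UL R|)\OL w\dxt\\
&\le C\big(1+\|\OL R\|_{L^{3/2}(L^{6/5})}\big)Y.
\end{align*}
By (ii), $\|\OL m\|_{L^\infty(L^6)}\le CX$, and hence $\|\OL h\|_{L^2(L^{3/2})}\le CX$ by (i). By \eqref{eqn:Lambda}, $\|\OL\theta\|_{L^6(\Omega_T)}\le CY^{1/2}$. So \eqref{eqn:R} and H\"older's inequality give $\|\OL R\|_{L^{3/2}(L^{6/5})}\le CXY^{1/2}$. Altogether,
\[
\max_k\|w^k\|^2+X^2+Y^{2q+2}\le CXY^{3/2}\le\tfrac12X^2+CY^3,
\]
and the claim follows from $2q+2>3$.
\end{proof}

\begin{proof}[Proof of the fourth a priori estimate]
The first bound follows from $Y\le C$ and $0\le\widehat K(w)\le C(1+w^{2q_0+1})$ for $w\ge0$. For $\zeta\in W^{2,s}_\nu$, Green's formula turns \eqref{eqn:d1} into
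\begin{equation}\label{eqn:veryweak}
\langle\partial_tw_\tau,\zeta\rangle=\int_\Omega\big(\widehat K(\OL w)\Delta\zeta+(\OL g-\UL R)\zeta\big)\dx.
\end{equation}
This gives the second bound, because $r<3/2$ and $W^{2,s}_\nu\hookrightarrow L^6$.
\end{proof}

\subsection{The passage $\tau\downarrow0$}\label{section:limit}

\begin{corollary}\label{cor:conv}
There are $(u,w,\chi)$ with the regularity, the initial values and the signs required in Definition \ref{def:weak}, and $\xi\in L^2(\Omega_T)$, such that along a subsequence, in the notation \eqref{eqn:abbr},
\begin{align}
&\OL\chi,\UL\chi\to\chi\text{ in }L^\infty(\Omega_T),\qquad\OL u,\UL u\to u\text{ in }L^\infty(W^{1,4}),\qquad\OL w\to w\text{ a.e.},\label{eqn:c1}\\
&\partial_t\chi_\tau\rightharpoonup\chi_t,\quad\e(\OL v)\rightharpoonup\e(u_t),\quad\partial_tv_\tau\rightharpoonup u_{tt},\quad\OL\xi\rightharpoonup\xi\quad\text{in }L^2(\Omega_T),\label{eqn:c2}\\
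&\OL\theta\to\theta,\quad\OL m\OL\theta\to m\theta,\quad\OL f\to f,\quad(\OL\omega-1)\partial_t\chi_\tau\to0\quad\text{in }L^2(\Omega_T).\label{eqn:c3}
\end{align}
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:apriori} and (F2), a subsequence of $(\chi_\tau,u_\tau,v_\tau,w_\tau)$ converges to some $(\chi,u,v,w)$ in
\[
C\big([0,T];\,C(\overline\Omega)\times W^{1,4}\times L^2\times(H^1)^*\big).
\]
The piecewise constant interpolants then converge uniformly in time to the same limits, and $v=u_t$. The initial values, the signs and the bounds of Lemma \ref{lemma:apriori} pass to the limit.

From $\|\phi\|^2\le\|\phi\|_{H^1}\|\phi\|_{(H^1)^*}$ we get $\OL w\to w$ in $L^2(\Omega_T)$, and a.e.\ along a subsequence. As $\OL\theta$ is bounded in $L^6(\Omega_T)$, it converges to $\theta$ in $L^4(\Omega_T)$. This proves \eqref{eqn:c1} and \eqref{eqn:c3}, the last limit because $(\OL\omega-1)\partial_t\chi_\tau=\lambda Q(\UL u)(\OL\chi-\UL\chi)$. Since $|\OL\xi|\le|\OL f|$, weak compactness gives \eqref{eqn:c2}.
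\end{proof}

\begin{lemma}\label{lemma:strong}
Along this subsequence, $\nabla\OL\chi\to\nabla\chi$ strongly in $L^p(\Omega_T)$.
\end{lemma}

\begin{proof}
Let $\delta_\tau:=\|\OL\chi-\chi\|_{L^\infty(\Omega_T)}$. The function $\zeta=\chi(t)-\OL\chi(t)-\delta_\tau$ takes values in $[-2\delta_\tau,0]$, so it is allowed in \eqref{eqn:dVI}. By convexity,
\begin{align*}
\int_0^T\big(\Phi(\OL\chi)-\Phi(\chi)\big)\dt&\le\int_{\Omega_T}|\nabla\OL\chi|^{p-2}\nabla\OL\chi\cdot\nabla(\OL\chi-\chi)\dxt\\
&\le2\delta_\tau\|\OL G+\OL\xi\|_{L^1(\Omega_T)}\to0.
\end{align*}
Since $\nabla\OL\chi\rightharpoonup\nabla\chi$ in the uniformly convex space $L^p(\Omega_T;\R^d)$, the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:existence} for $p\ge2$]
It remains to verify (i)--(iv) of Definition \ref{def:weak}. In (i) and (iii) we multiply the discrete relation by a smooth nonnegative function of time, integrate and pass to the limit. Separability of the test spaces then gives the statement for a.e.\ $t$.
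\begin{itemize}
\item \textbf{Heat equation.} By \eqref{eqn:c1}--\eqref{eqn:c3}, $\OL\theta\OL h\rightharpoonup\theta h$ in $L^1(\Omega_T)$. By \eqref{eqn:R} and \eqref{eqn:c3},
\[
\|\OL\theta\OL h-\OL R\|_{L^1(\Omega_T)}\le\Lambda\tau\|\OL h\|_{L^2(\Omega_T)}^2\le C\tau+C\int_{\Omega_T}(\OL\omega-1)|\partial_t\chi_\tau|^2\dxt\to0.
\]
Being bounded in $L^{3/2}(L^{6/5})$, $\OL R$ converges weakly to $\theta h$ in that space, and so does its time shift $\UL R$. The functions $\widehat K(\OL w)$ are bounded in $L^r(L^{s'})$ and converge a.e., hence weakly, to $\widehat K(w)$. So \eqref{eqn:veryweak} yields \eqref{eqn:weak1}.

\item \textbf{Balance of forces.} The acceleration and the stress in \eqref{eqn:d3} converge weakly in $L^2(\Omega_T)$ to those in \eqref{eqn:pde2}. Thus \eqref{eqn:pde2} holds in distributions, and a.e.\ by the regularity of $(u,w,\chi)$.

\item \textbf{One-sided variational inequality.} We have $\OL G+\OL\xi\rightharpoonup\chi_t+f+\xi$ in $L^2(\Omega_T)$. By Lemma \ref{lemma:strong}, $|\nabla\OL\chi|^{p-2}\nabla\OL\chi\to|\nabla\chi|^{p-2}\nabla\chi$ in $L^{p'}(\Omega_T)$. So \eqref{eqn:dVI} yields \eqref{eqn:weak3}. The relations $\OL\xi\le0$ and $\OL\xi\OL\chi=0$ give $\xi\le0$ and $\xi\chi=0$, which imply \eqref{eqn:weak4}.

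\item \textbf{Partial energy inequality.} Put $\OL\chi(0):=\chi^0$. By Lemma \ref{lemma:strong}, along a further subsequence $\Phi(\OL\chi(t))\to\Phi(\chi(t))$ for $t=0$ and for a.e.\ $t$. Let $t_1<t_2$ be two such times and $I_\tau:=(\tau\lceil t_1/\tau\rceil,\tau\lceil t_2/\tau\rceil)$. Summing \eqref{eqn:dEI} and using $\omega^k\ge1$, we get
\[
\Phi(\OL\chi(t_2))-\Phi(\OL\chi(t_1))+\int_{I_\tau}\int_\Omega\big(|\partial_t\chi_\tau|^2+\OL f\,\partial_t\chi_\tau\big)\dxt\le0.
\]
Now $\1_{I_\tau}\partial_t\chi_\tau\rightharpoonup\1_{(t_1,t_2)}\chi_t$ and $\OL f\to f$ in $L^2(\Omega_T)$. Weak lower semicontinuity of the norm gives \eqref{eqn:weak5}.\qedhere
\end{itemize}
\end{proof}

\section{The one-dimensional system with $p<2$}\label{section:oneD}

For $d=1$ and $1<p<2$, a function in $W^{1,p}$ need not lie in $H^1$, and (F3) fails. The damage inequality restores enough regularity precisely when $p\ge6/5$.

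\subsection{Existence for $p\ge6/5$}

\begin{lemma}\label{lemma:oneD}
Let $d=1$ and $6/5\le p<2$. Then Lemma \ref{lemma:discr} and the first a priori estimate remain valid. Moreover, $\|\chi^k_x\|^4\le C\kappa_k$ for $k\ge1$, where $\kappa_k:=1+\|\D\chi^k\|^2$.
\end{lemma}

\begin{proof}
Extend $j:=|\chi^k_x|^{p-2}\chi^k_x$ and $H:=G^k+\xi^k$ by zero to $\R$. Inequality \eqref{eqn:dVI}, which was proved before Step 3, says that $j'\ge H$ in distributions on $\R$. Thus
\[
j(y)-j(x)\ge\int_x^yH\qquad\text{for a.e.\ }x<y.
\]
Taking $x$ or $y$ outside $\Omega$ gives $|j|\le\|H\|_1$. So $\chi^k$ is Lipschitz, and multiplication by $\chi^k_x$ is compact from $H^1$ to $L^2$. This is all that Step 3 needs. The first a priori estimate does not use (F3).

That estimate gives $\|j\|_{p'}\le C$ and $\|H-\D\chi^k\|_1\le\lambda\|Q(u^{k-1})\|_1+2\|f^k\|_1\le C$. Hence $j(x)\le j(y)+C+(\kappa_k(y-x))^{1/2}$. Averaging over $y\in(x,x+l)$ bounds $j$ from above, and averaging over $x\in(y-l,y)$ bounds it from below:
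\[
\|j\|_\infty\le C+Cl^{-1/p'}+(\kappa_kl)^{1/2}\qquad\text{for all }l>0.
\]
The choice $l=\kappa_k^{-p'/(p'+2)}$ gives $\|\chi^k_x\|_\infty^{3p-2}=\|j\|_\infty^{p'+2}\le C\kappa_k$. Finally, $\|\chi^k_x\|^4\le\|\chi^k_x\|_p^{2p}\|\chi^k_x\|_\infty^{4-2p}$, and $4-2p\le3p-2$ because $p\ge6/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:existence} for $d=1$ and $6/5\le p<2$]
The only other use of (F3) was in the second a priori estimate. By Lemma \ref{lemma:oneD} and $\|\phi\|_\infty^2\le C\|\phi\|\|\phi\|_{H^1}$,
\[
\|\phi\chi^k_x\|\le\delta\|\phi\|_{H^1}+C_\delta\kappa_k^{1/2}\|\phi\|.
\]
So \eqref{eqn:F} holds with $C_\delta\kappa_k^{1/2}$ in place of $C_\delta$, and the right-hand side of \eqref{eqn:gronwall} gains the term $C\kappa_k(1+\|v^k\|_{H^1}^2)$. Test \eqref{eqn:d3} with $v^k-v^{k-1}$ and use the first estimate and $\tau\|\ell^k\|^2\le C$. This gives
\[
c\|v^k_x\|^2\le C\big(1+\|v^k_x\|\big)\big(1+\|v^{k-1}_x\|\big),
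\]
so the new term is at most $C\kappa_ky^{k-1}$. Since $\tau\sum_k\kappa_k\le C$, Gronwall's lemma again yields the second estimate. The rest of Section \ref{section:existence} is unchanged.
\end{proof}

\subsection{Nonexistence for $p<6/5$}

\begin{proposition}\label{prop:counter}
Let $\Omega=(0,1)$, $1<p<6/5$, $\CC=\DD=1$, $a(\chi)=1+\chi$, $b=1$, $\rho=0$ and $\ell=0$. There are $v^0\in H^1_0(\Omega)$ and $\chi^0\in W^{1,p}(\Omega)$ with $0\le\chi^0\le1$ for which no weak solution exists, whatever $T$ and the remaining data are.
\end{proposition}

\begin{proof}
Choose $n_0\ge2$ such that $n2^{-n/4}\le1$ for all $n\ge n_0$. For such $n$ put $L:=2^{-n}$ and $I_n:=(L,2L)$, and divide $I_n$ into $n^4$ cells $Z$ of length $l:=Ln^{-4}$. In each cell choose an interval $J$ of length $L^{3/2}n^{-2}\le l$. Let $\chi^0$ be the symmetric tent of height $nL^{1/4}\le1$ on each $J$, and zero elsewhere. Let $v^0\in H^1_0$ have slope $n^{-1}L^{-1/2}$ on each $I_n$. These data are admissible, because
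\[
\|\chi^0_x\|_p^p=2^p\sum_{n\ge n_0}n^{3p+2}\,2^{-n(6-5p)/4}<\infty,\qquad\sum_{n\ge n_0}\int_{I_n}|v^0_x|^2\dx=\sum_{n\ge n_0}n^{-2}<\infty.
\]

Suppose that a weak solution exists, and put $v:=u_t$. Then $\chi_t$, $v_t$, $v_{xx}$ and $u_{xx}$ lie in $L^2(\Omega_T)$. By \eqref{eqn:pde2}, so does $\chi_xv_x=v_t-u_{xx}-(1+\chi)v_{xx}$. Below, $c$ and $C$ do not depend on $n$.

For $t\le t_n:=L^2n^{-3}$ we have $\|v(t)-v^0\|+\|\chi(t)-\chi^0\|\le Ct^{1/2}\le CLn^{-3/2}$. The distance from the constants is $L/(n\sqrt{12})$ for $v^0$ in $L^2(I_n)$, and $L/\sqrt{12}$ for $\chi^0$ in $L^2(J)$. For large $n$ and a.e.\ $t\le t_n$, Poincar\'e's inequality therefore gives
\[
\int_{I_n}v_x^2\dx\ge cn^{-2},\qquad\int_J\chi_x^2\dx\ge\frac{cL^2}{|J|^2}=\frac cl.
\]
By the second bound, on each cell
\[
\int_Zv_x^2\dx\le2l\inf_Jv_x^2+2l^2\int_Zv_{xx}^2\dx\le Cl^2\int_Z\big(\chi_x^2v_x^2+v_{xx}^2\big)\dx.
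\]
Summing over the cells of $I_n$ and integrating over $(0,t_n)$, we obtain $cL^2n^{-5}\le Cl^2=CL^2n^{-8}$. This is false for large $n$.
\end{proof}

\end{document}
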